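\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\ka}{{\kappa}}
\newcommand{\om}{{\omega}}
\newcommand{\sig}{{\sigma}}
\newcommand{\gauss}{{\mathfrak n}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{var}}
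\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Non-stationary local limit and renewal theorems]{Local limit and renewal theorems for non-stationary dynamical systems and Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem for partial sums of bounded $\bbR^d$-valued functionals of a non-stationary process which is absolutely regular and approximately Markov. Polynomial rates of any order $p>\max(1,d/2)$ suffice, and for $d\geq2$ this range is optimal. Locally, the law of the sum is a Gaussian density multiplied by its law modulo a closed subgroup. In particular, the classical local limit theorem holds if and only if the characteristic functions tend to zero at every nonzero frequency. The results apply, however slowly the covariance diverges, to inhomogeneous Markov chains satisfying Dobrushin's condition and to sequences of expanding or piecewise expanding maps. When the covariance grows linearly they also apply to polynomially mixing Markov chains and to sequences of intermittent maps. We deduce a non-stationary renewal theorem, and from it a quenched renewal theorem for random expanding maps over an arbitrary ergodic base. No ellipticity, periodic point or spectral analysis of Fourier operators is used.
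\end{abstract}
\maketitle

\section{Introduction}

The local limit theorem (LLT) and the renewal theorem describe a sum $S_n$ of dependent random variables on sets of fixed size. For a single map or a homogeneous Markov chain they are usually deduced from the spectral theory of one family of Fourier operators (see \cite{Nag}, \cite{GH} and \cite{HH}) or, when mixing is only polynomial, from operator renewal theory (see \cite{Gou}). Neither tool is available when the map, the transition kernel or the observable changes with time. The central limit theorem (CLT) survives this loss (see \cite{Dob}, \cite{SV}, \cite{CR} and \cite{DH1}). The LLT is harder. If $V_n$ is the covariance matrix of $S_n$, one has to integrate the characteristic function over compact sets with precision $o((\det V_n)^{-1/2})$. Yet $V_n$ may grow arbitrarily slowly, and the frequencies at which $S_n$ is nearly lattice valued may move with $n$.

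For independent summands the problem goes back to Prokhorov and Rozanov (see \cite{Pro}, \cite{Roz} and \cite{Muk}), and it was settled for bounded independent vectors by Dolgopyat \cite{Dol}. In a stationary random environment, quenched LLTs were proved for uniformly expanding maps in \cite{HK} and \cite{DFGV}, and for random towers with exponential tails in \cite{Haf3}. Hafouta \cite{Haf} obtained annealed local limit and renewal theorems for skew products, by finding contraction of the Fourier operators near a periodic orbit of a mixing base map. That paper also observes that no quenched renewal theorem was known in its setting. Without any stationarity, the principal results are those of Dolgopyat and Sarig \cite{DS} for uniformly elliptic Markov chains, and of Dolgopyat and Hafouta \cite{DH2} for H\"older observables of uniformly expanding maps (see also \cite{MPP}, \cite{Haf4} and \cite{BH} for related work). The theorems of \cite{DS} and \cite{DH2} allow any growth of the variance. They concern real valued observables of exponentially mixing systems, and their proofs use ellipticity or the structure of the inverse branches.

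In this paper we prove one LLT which needs none of this structure. It holds in every dimension, for every non-stationary process which forgets its past, and is Markov up to a small error, at a polynomial rate of order $p>\max(1,d/2)$. No aperiodicity is assumed: the arithmetic obstructions form a discrete group, which enters the asymptotic formula. As far as we know, the theorem is new for vector valued observables in the settings of \cite{DS} and \cite{DH2}. Already for $d=1$ it appears to be new for general chains satisfying Dobrushin's condition, for polynomially mixing inhomogeneous chains, and for sequences of piecewise expanding or intermittent maps. For the latter it covers all parameters below $1/2$, the range in which a single such map has summable correlations. We also prove a non-stationary renewal theorem, which contains the quenched theorem missing from \cite{Haf}. For independent summands results of this type are classical (see \cite{Smi}).

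The proof rests on one quantity. Resample the process on an interval $I$, conditionally on everything outside $I$, and let $D_I(\xi)$ measure the resulting change of the phase $e^{i\xi\cdot S_n}$. The characteristic function at $\xi$ is small as soon as there are many disjoint intervals on which $D_I(\xi)$ is not small. Moreover, $\sqrt{D_I}$ satisfies the triangle inequality exactly. Hence, if there are few such intervals for two nearby frequencies, then there are few for their difference, and near the origin this confines the difference to a small ellipsoid. Every level set of the characteristic function is thus controlled by the covariance alone.

Several ingredients have precedents. The quantity $D_I$ is a relative of the structure constants of \cite{DS}, and counting intervals is in the spirit of the contracting blocks of \cite{DH2} and of the sub-words used in \cite{Haf}. Estimating level sets through a triangle inequality is an idea of Hal\'asz \cite{Hal} for independent variables (see also \cite{Dol}). Conditioning in order to create independence is used for Gibbs fields in \cite{DT}, and Markov approximations go back to \cite{BS}. We treat only bounded observables, we obtain no error terms, and some condition on the variance cannot be avoided (see Section \ref{sec6}).

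\section{Preliminaries and main results}\label{sec2}

Let $\zeta=(\zeta_j)_{j\in\bbZ}$ be a sequence of random elements of standard Borel spaces. For $A\subset\bbZ$ write $\zeta_A=(\zeta_j)_{j\in A}$ and $\cF_A=\sig(\zeta_A)$. One-sided sequences are included by letting $\zeta_j$ be constant for $j<0$. Let $X_j$, $j\geq0$, be $\cF_\bbZ$-measurable random vectors in $\bbR^d$ with $\sup_j\|X_j\|_\infty<\infty$, and put $X_j=0$ for $j<0$.

The letters $I,J$ denote finite intervals of integers, and $I^m$ is the set of integers at distance at most $m$ from $I$. We write
\[
S_I=\sum_{j\in I}X_j,\qquad \bar S_I=S_I-\bbE S_I,\qquad V_I=\Cov(S_I),
\]
and we abbreviate $S_n=S_{[0,n)}$, $\bar S_n=\bar S_{[0,n)}$ and $V_n=V_{[0,n)}$. The standard Gaussian density is denoted by $\gauss$, and $C,c$ are positive constants which may change from line to line.

With $\|\cdot\|$ denoting the total variation distance, set
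\begin{align*}
\beta(m)&=\sup_j\bbE\big\|\Law(\zeta_{\leq j}\,|\,\zeta_{\geq j+m})-\Law(\zeta_{\leq j})\big\|,\\
\hat\beta(m)&=\sup_j\bbE\big\|\Law(\zeta_{<j}\,|\,\zeta_{\geq j})-\Law(\zeta_{<j}\,|\,\zeta_{[j,j+m)})\big\|,\\
\rho(m)&=\sup_j\bbE\big|X_j-\bbE[X_j|\cF_{[j-m,j+m]}]\big|.
\end{align*}
The first is the coefficient of absolute regularity. The second is the distance from the law of $\zeta$ to the law in which past and future are made conditionally independent given a window of length $m$. It vanishes for Markov chains. In both definitions past and future may be interchanged.

\begin{assumption}\label{A1}
There is $p>\max(1,d/2)$ such that
\[
\beta(m)+\hat\beta(m)+m\rho(m)\leq Cm^{-p}\qquad\text{for all }m\geq1.
\]
\end{assumption}

\begin{assumption}\label{A2}
One of the following holds.

(i) $V_n\geq cn\,\mathrm{Id}$ for all large $n$.

(ii) The smallest eigenvalue of $V_n$ tends to infinity. Moreover, for each unit vector $e$ there are numbers $v_j\in[0,1]$ such that, with $v(I)=\sum_{j\in I}v_j$,
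\begin{equation}\label{clock}
\Var(e\cdot S_I)\geq C^{-1}v(I)-C\quad\text{and}\quad\|e\cdot\bar S_I\|_4^2\leq C(1+v(I))
\end{equation}
for all $I\subset[0,\infty)$, where $C$ does not depend on $e$.
\end{assumption}

Condition (ii) allows arbitrarily slow growth, at different speeds in different directions. We will see that \eqref{clock} is automatic for uniformly mixing systems.

Given $I$, let $\zeta'$ agree with $\zeta$ outside $I$, and let $\zeta_I$ and $\zeta'_I$ be conditionally independent and identically distributed given $\cF_{I^c}$. Let $X'_j$ be the same function of $\zeta'$ as $X_j$ is of $\zeta$. If $j$ is at distance $l\geq1$ from $I$, then $\bbE|X_j-X_j'|\leq2\rho(l-1)$. We can therefore define
\[
\Delta_I=\sum_j(X_j-X'_j),\qquad D_I(\xi)=\tfrac12\bbE\big|1-e^{i\xi\cdot\Delta_I}\big|^2,\quad\xi\in\bbR^d.
\]
Set
\[
\Lambda=\Big\{\xi:\lim_{m\to\infty}\sup_{I\subset[m,\infty)}D_I(\xi)=0\Big\},\qquad
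H=\{y:\xi\cdot y\in2\pi\bbZ\text{ for all }\xi\in\Lambda\}.
\]
We will show that $\Lambda$ is a discrete subgroup, so that $H$ is a closed cocompact subgroup of $\bbR^d$. Let $m_H$ be the Haar measure of $H$ which gives large balls asymptotically their Lebesgue measure, and put
\[
g_H(x)=\int_Hg(x+y)\,dm_H(y).
\]
If $\Lambda=\{0\}$, then $H=\bbR^d$ and $g_H$ is the constant $\int g$. Finally, let $\cG_{m,n}=\cF_{[m,n-m)^c}$. This $\sig$-algebra records the process near and beyond the two ends of $[0,n)$.

\subsection{Results for general sequences}

\begin{theorem}[Local limit theorem]\label{LLT}
Let Assumptions \ref{A1} and \ref{A2} hold.

(i) The set $\Lambda$ is a discrete subgroup of $\bbR^d$. If $\xi\in\Lambda$, then
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\big\|e^{i\xi\cdot S_n}-\bbE[e^{i\xi\cdot S_n}|\cG_{m,n}]\big\|_2=0.
\]
If $\xi\notin\Lambda$, then $\bbE[e^{i\xi\cdot S_n}|\cG_{m,n}]\to0$ in $L^2$ as $n\to\infty$, for every $m$.

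(ii) For every $g\in C_c(\bbR^d)$ and $m\geq0$,
\[
\sqrt{\det V_n}\;\bbE[G\,g(S_n-z)]-\gauss\big(V_n^{-1/2}(z-\bbE S_n)\big)\,\bbE[G\,g_H(S_n-z)]\longrightarrow0
\]
as $n\to\infty$, uniformly over $z\in\bbR^d$ and over $\cG_{m,n}$-measurable $G$ with $|G|\leq1$.
\end{theorem}

Thus $H$ is the smallest closed subgroup modulo which $S_n$ is asymptotically determined by the two ends of the trajectory, and along $H$ the law of $S_n$ is locally flat. The classical forms of the LLT are characterized as follows.

\begin{corollary}\label{iff}
Let Assumptions \ref{A1} and \ref{A2} hold.

(i) The relation
\[
\sup_z\Big|\sqrt{\det V_n}\;\bbE g(S_n-z)-\gauss\big(V_n^{-1/2}(z-\bbE S_n)\big)\int g\Big|\to0
\]
holds for all $g\in C_c(\bbR^d)$ if and only if
\begin{equation}\label{equi}
\lim_{n\to\infty}\bbE e^{i\xi\cdot S_n}=0\quad\text{for every }\xi\neq0.
\end{equation}

(ii) If the $X_j$ take values in $\bbZ^d$, then
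\[
\sup_{z\in\bbZ^d}\Big|\sqrt{\det V_n}\;\bbP(S_n=z)-\gauss\big(V_n^{-1/2}(z-\bbE S_n)\big)\Big|\to0
\]
if and only if $\bbE e^{i\xi\cdot S_n}\to0$ for every $\xi\notin2\pi\bbZ^d$.
\end{corollary}

For $d=1$ write $\sig_n^2=V_n$ and $w_n(a)=\sig_n^{-1}\gauss((a-\bbE S_n)/\sig_n)$, with $w_n(a)=0$ when $\sig_n=0$.

\begin{theorem}[Renewal theorem]\label{REN}
Let $d=1$ and let Assumptions \ref{A1} and \ref{A2} hold. Suppose that $\bbE S_I\geq c|I|-C$ for all $I\subset[0,\infty)$. Then for every $g\in C_c(\bbR)$,
\[
\lim_{a\to\infty}\Big(\sum_{n\geq1}\bbE g(S_n-a)-\sum_{n\geq1}w_n(a)\,\bbE g_H(S_n-a)\Big)=0.
\]
Suppose also that $\bbE S_I/|I|\to\gamma$ uniformly as $|I|\to\infty$. Then $\sum_nw_n(a)\to1/\gamma$. Consequently, under \eqref{equi},
\begin{equation}\label{blackwell}
\lim_{a\to\infty}\sum_{n\geq1}\bbE g(S_n-a)=\frac1\gamma\int g,
\end{equation}
and under the conditions of Corollary \ref{iff} (ii), $\sum_n\bbP(S_n=a)\to1/\gamma$ as $a\to\infty$ along the integers.
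\end{theorem}

\subsection{Results for Markov chains and time dependent maps}

We consider five classes. In the last three, $x_0$ is random, $x_{j+1}=T_jx_j$, the law of $x_j$ is $\mu_j$, and $X_j=f_j(x_j)$. Given operators $L_j$, we write $L_j^n=L_{j+n-1}\cdots L_j$. All constants are uniform in $j$, and $\theta\in(0,1)$.

\smallskip
(M) \emph{Absolutely regular chains.} The sequence $(\zeta_j)_{j\geq0}$ is a Markov chain with $\beta(m)\leq Cm^{-p}$ for some $p>\max(1,d/2)$, and $X_j=f_j(\zeta_j,\zeta_{j+1})$ with uniformly bounded measurable $f_j$.

\smallskip
(D) \emph{Chains satisfying Dobrushin's condition.} The $X_j$ are as in (M), and for some $m_0$ the $m_0$-step kernels satisfy $\|P_{j,j+m_0}(x,\cdot)-P_{j,j+m_0}(x',\cdot)\|\leq\theta$ for all $j,x,x'$.

\smallskip
(E) \emph{Distance expanding maps.} The $T_j$ act on a compact metric space $\cX$. There are $r>0$ and $\lambda>1$ such that distinct preimages of a point are at least $r$ apart and, whenever $\dist(x,x')<r$, the preimages of $x$ and $x'$ can be paired so that $\dist(y,y')\leq\lambda^{-1}\dist(x,x')$. The transfer operator of $T_j$ with respect to $\mu_j$ and $\mu_{j+1}$ is
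\[
L_j\varphi(x)=\sum_{T_jy=x}e^{\psi_j(y)}\varphi(y),\qquad L_j1=1,
\]
where $|\psi_j(y)-\psi_j(y')|\leq C\dist(x,x')^\alpha$ for paired preimages. In the $\alpha$-H\"older norm, $\sup_j\|f_j\|<\infty$ and
\begin{equation}\label{RPF}
\|L_j^n\varphi-\mu_j(\varphi)\|\leq C\theta^n\|\varphi\|,\qquad n\geq0.
\end{equation}
For Gibbs measures of topologically exact maps, \eqref{RPF} is the real Ruelle--Perron--Frobenius theorem (see \cite{HK}, \cite{Haf2} and \cite[Theorem 3.1]{Haf}).

\smallskip
(P) \emph{Piecewise expanding maps.} Each $T_j:[0,1]\to[0,1]$ has finitely many $C^2$ branches, on intervals of length at least $c$, with $|T_j'|\geq\lambda>2$ and $|T_j''|\leq C$. The measure $\mu_0$ is Lebesgue and $\sup_j\|f_j\|_{BV}<\infty$. As in \cite{CR}, the transfer operators $\cL_j$ with respect to Lebesgue measure satisfy $\cL_0^j1\geq c$, and $\|\cL_j^n\varphi\|_{BV}\leq C\theta^n\|\varphi\|_{BV}$ whenever $\int\varphi=0$.

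\smallskip
(I) \emph{Intermittent maps.} Here $T_jx=x(1+(2x)^{\nu_j})$ on $[0,\frac12]$ and $T_jx=2x-1$ on $(\frac12,1]$, where the $\nu_j$ are arbitrary subject to
\[
0<\nu_j\leq\nu<\min\Big(\frac12,\frac2{d+2}\Big).
\]
The measure $\mu_0$ is Lebesgue and the $f_j$ are uniformly bounded and uniformly Lipschitz.

\begin{theorem}\label{EX}
In each of the five classes Assumption \ref{A1} holds for a suitable sequence $\zeta$. In the classes (D), (E) and (P) the inequalities \eqref{clock} hold as well.
\end{theorem}

So the results above hold in (M) and (I) when $V_n$ grows linearly. They hold in (D), (E) and (P) whenever the smallest eigenvalue of $V_n$ tends to infinity.

\begin{remark}\label{auto}
Under \eqref{clock}, the divergence of the smallest eigenvalue follows from \eqref{equi}. Indeed, \eqref{clock} gives $\Var(e\cdot S_m)\leq C(1+\Var(e\cdot S_n))$ for $m\leq n$. If the smallest eigenvalue were bounded along a subsequence, a limit $e$ of the corresponding unit eigenvectors would satisfy $\sup_m\Var(e\cdot S_m)<\infty$. Then $|\bbE e^{ite\cdot S_m}|\geq\frac12$ for all $m$ and all small $t$. Thus in the classes (D), (E) and (P), condition \eqref{equi} alone implies the LLT.
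\end{remark}

For the random maps of \cite{Haf}, the sequence $T_{\theta^j\om}$ belongs to the class (E) for almost every $\om$, provided that preimages are uniformly separated. Theorems \ref{REN} and \ref{EX} and Remark \ref{auto} give at once

\begin{corollary}[Quenched renewal theorem]
Let $T_\om,\phi_\om,u_\om$ satisfy Assumptions 2.1--2.3 of \cite{Haf} over an arbitrary invertible ergodic base, with uniformly separated preimages. Let $\mu_\om$ be the random Gibbs measures and $S_n^\om u$ the fiberwise Birkhoff sums. Suppose that, almost surely, $\mu_\om(u_\om)=\gamma>0$ and $\mu_\om(e^{itS_n^\om u})\to0$ for all $t\neq0$. Then for almost every $\om$ and every $g\in C_c(\bbR)$,
\[
\lim_{a\to\infty}\sum_{n\geq1}\mu_\om\big(g(S_n^\om u-a)\big)=\frac1\gamma\int g.
\]
\end{corollary}

\section{Resampling and basic estimates}\label{sec3}

In this section and the next, Assumptions \ref{A1} and \ref{A2} are in force. Frequencies range over a fixed compact set, on which the constants may depend.

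\subsection{Approximation and resampling}
If $A\supset[j-m,j+m]$, then $\bbE|X_j-\bbE[X_j|\cF_A]|\leq2\rho(m)$. Sum this over $j\in I$. Since $X_j$ is bounded and $\sum_m\rho(m)^{1/2}<\infty$, we obtain for $m\geq0$,
\begin{equation}\label{approx}
\bbE\big|S_I-\bbE[S_I|\cF_{I^m}]\big|\leq C(1+m)^{-p},\qquad\big\|S_I-\bbE[S_I|\cF_I]\big\|_2\leq C.
\end{equation}

Let $S_J'=\sum_{j\in J}X_j'$, where $\zeta$ is resampled on $I$. By conditional independence,
\[
\big\|\bbE[e^{i\xi\cdot S_J}|\cF_{I^c}]\big\|_2^2=\bbE\cos\big(\xi\cdot(S_J-S_J')\big).
\]
If $J\supset I^m$, then $\bbE|\Delta_I-(S_J-S'_J)|\leq C(1+m)^{-p}$. Hence
\begin{equation}\label{cond}
\Big|1-D_I(\xi)-\big\|\bbE[e^{i\xi\cdot S_J}|\cF_{I^c}]\big\|_2^2\Big|\leq C|\xi|(1+m)^{-p},\qquad J\supset I^m.
\end{equation}

The function $D_I$ is continuous and even, and Minkowski's inequality gives
\[
D_I(\xi-\xi')^{1/2}\leq D_I(\xi)^{1/2}+D_I(\xi')^{1/2}.
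\]
In particular $\Lambda$ is a group. For $\ka\in(0,1)$, let $N_J^\ka(\xi)$ be the largest number of disjoint intervals $I\subset J$ with $D_I(\xi)>\ka$. If $D_I(\xi-\xi')>\ka$, then $D_I(\xi)$ or $D_I(\xi')$ exceeds $\ka/4$. Therefore
\begin{equation}\label{triangle}
N_J^{\ka}(\xi-\xi')\leq N_J^{\ka/4}(\xi)+N_J^{\ka/4}(\xi').
\end{equation}

At small frequencies, conditioning on the outside of an interval has little effect.

\begin{lemma}\label{boundary}
If $|\eta|\leq1$ and $G$ is $\cF_{I^c}$-measurable with $|G|\leq1$, then
\[
\big|\bbE[Ge^{i\eta\cdot S_I}]-\bbE G\;\bbE e^{i\eta\cdot S_I}\big|\leq C|\eta|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\eta\neq0$ and $m=\lceil|\eta|^{-1/2}\rceil$. If $|I|\leq4m$, then $|\eta\cdot S_I|\leq C|\eta|^{1/2}$ and we are done. Otherwise remove $2m$ points from each end of $I$ to get $I_0$, and let $Z=\bbE[S_{I_0}|\cF_{I_0^m}]$. By \eqref{approx}, replacing $S_I$ by $Z$ costs at most $Cm|\eta|$.

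The joint law of $\zeta_{I_0^m}$ and the two halves of $\zeta_{I^c}$ is within $2\beta(m)$ of the product of its three marginals. The law of $\zeta_{I^c}$ is within $\beta(m)$ of the product of its two marginals. So the covariance of $G$ and $e^{i\eta\cdot Z}$ is at most $C\beta(m)\leq C|\eta|^{1/2}$ in modulus.
\end{proof}

\subsection{Moments}
In case (i) of Assumption \ref{A2} we put $v_j=1$, so that $v(I)=|I|$. Fix $q$ with $2<q<\min(3,2p)$.

\begin{lemma}\label{moments}
For all unit vectors $e$, all $I\subset[0,\infty)$ and all $j,l$,
\[
\|e\cdot\bar S_I\|_q^2\leq C(1+v(I)),\qquad|\Cov(e\cdot X_j,e\cdot X_l)|\leq C(1+|j-l|)^{-p}.
\]
\end{lemma}

\begin{proof}
The covariance bound follows by approximating both variables on windows of radius $|j-l|/3$. In case (ii) the moment bound is part of \eqref{clock}. In case (i) we use a decomposition in the manner of \cite{McL}.

Let $Y_j=e\cdot(X_j-\bbE X_j)$ and $E_j=\bbE[\,\cdot\,|\cF_{(-\infty,j]}]$. The variables $E_{j-m}Y_j$ and $Y_j-E_{j+m}Y_j$ are bounded and have $L^1$ norm at most $Cm^{-p}$. So their $L^q$ norms are at most $Cm^{-p/q}$. Write
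\[
Y_j=(E_{j+1}-E_{j-1})Y_j+\sum_{m=1,2,4,\dots}\big((E_{j+2m}-E_{j+m})Y_j+(E_{j-m}-E_{j-2m})Y_j\big).
\]
Each term with a given $m$ is a martingale difference sequence when $j$ runs over a residue class modulo $m$. The same holds for the first term modulo $2$. By Burkholder's inequality in each class and the Cauchy--Schwarz inequality over the classes, the terms with a given $m$ contribute at most $C(m|I|)^{1/2}m^{-p/q}$ to $\|\sum_{j\in I}Y_j\|_q$. Since $q<2p$, the sum over dyadic $m$ is at most $C|I|^{1/2}$.
\end{proof}

Call $J\subset[0,\infty)$ \emph{admissible} if
\[
v(J)\leq C_0\big(1+\Var(e\cdot S_J)\big)\quad\text{for all unit vectors }e.
\]
The constant $C_0$ is chosen as follows. In case (ii) we take it so large that every interval is admissible. In case (i), Lemma \ref{moments} provides $\ve_0\in(0,\frac12)$ such that $V_J\geq V_n/4$ whenever $n$ is large, $J\subset[0,n)$ and $|J|\geq(1-\ve_0)n$. We take $C_0$ so that all these intervals are admissible. In both cases, for fixed $m$ and large $n$, the interval $J=[m,n-m)$ is admissible and $V_J\geq V_n/4$.

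\section{Limit theorems}\label{sec4}

Fix $p'$ with $\max(1,d/2)<p'<p$, and set $\vartheta=1-d/(2p')>0$.

\subsection{Proof of the CLT}

\begin{lemma}\label{CLT}
For every $s\in\bbR^d$ we have $\bbE\exp(is\cdot V_n^{-1/2}\bar S_n)\to e^{-|s|^2/2}$.
\end{lemma}

\begin{proof}
It suffices to show that $e_n\cdot\bar S_n/\tau_n$ is asymptotically standard normal for any unit vectors $e_n$, where $\tau_n^2=\Var(e_n\cdot S_n)\to\infty$. By admissibility, the weights associated with $e_n$ satisfy $v([0,n))\leq C\tau_n^2$.

Fix $k$ and cut $[0,n)$ into intervals $I_1,\dots,I_k$ with $v(I_r)\leq C\tau_n^2/k+1$. For large $n$ the variables $W_r=e_n\cdot\bar S_{I_r}/\tau_n$ satisfy $\|W_r\|_q^2\leq C/k$. By \eqref{approx}, each $W_r$ is within $C/\tau_n$ in $L^1$ of an $\cF_{I_r}$-measurable variable. Applying Lemma \ref{boundary} $k$ times, we see that the joint characteristic function of the $W_r$ factorizes in the limit.

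Hence every subsequential limit in law of $(W_1,\dots,W_k)$ has independent coordinates. As $q>2$, moments up to order two converge. So these coordinates are centered, their variances add up to $1$, and their $q$-th absolute moments add up to at most $Ck^{1-q/2}$. Let $k\to\infty$ and apply Lyapunov's theorem.
\end{proof}

\subsection{Estimates for small frequencies}

\begin{lemma}\label{small}
There are $\ka_0\in(0,\frac12)$ and $\delta>0$ such that
\[
N_J^{\ka_0}(\eta)\geq c\,\eta\cdot V_J\eta-C
\]
for every admissible $J$ and every $|\eta|\leq\delta$.
\end{lemma}

\begin{proof}
Write $\eta=te$ with $|e|=1$ and $0<t\leq\delta$, and put $\ell=b/t^2$. We will choose $b$ small, and then $\delta$ so small that $\ell$ is large. Cut $J$ into $k$ consecutive intervals with $\ell\leq v(I)\leq\ell+1$ and a remainder with $v<\ell$. By Lemma \ref{moments},
\[
k\geq\frac{v(J)}{\ell+1}-1\geq c\,\eta\cdot V_J\eta-C.
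\]

We claim that there is $c_1>0$ such that, for all large $\ell$, at least $c_1k-C$ of these intervals satisfy $\Var(e\cdot S_I)\geq c_1\ell$. In case (ii) all of them do, by \eqref{clock}. In case (i) there are at most $k\min(s,\ell+1)$ pairs $j<l$ with $l-j=s$ which lie in different pieces. Since $p>1$, we have $\sum_s\min(s,\ell+1)s^{-p}=o(\ell)$. Admissibility and Lemma \ref{moments} therefore give
\[
\frac{k\ell}{C_0}-1\leq\Var(e\cdot S_J)\leq\sum_{\text{pieces }I}\Var(e\cdot S_I)+k\,o(\ell).
\]
Each variance on the right is at most $C\ell$, and the claim follows.

For an interval as in the claim, $W=\eta\cdot\bar S_I$ satisfies $\bbE W^2\geq c_1b$ and $\bbE|W|^q\leq Cb^{q/2}$. Let $W'$ be an independent copy of $W$. Since $1-\cos x\geq x^2/2-|x|^q$,
\[
1-|\bbE e^{iW}|^2=\bbE\big(1-\cos(W-W')\big)\geq c_1b-Cb^{q/2}\geq c_1b/2
\]
if $b$ is small. Lemma \ref{boundary}, with $G$ the complex conjugate of $\bbE[e^{i\eta\cdot S_I}|\cF_{I^c}]$, gives
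\[
\big\|\bbE[e^{i\eta\cdot S_I}|\cF_{I^c}]\big\|_2^2\leq|\bbE e^{iW}|^2+Ct^{1/2}.
\]
By \eqref{cond} with $m=0$ we get $D_I(\eta)\geq c_1b/2-Ct^{1/2}$. For small $\delta$ this exceeds $\ka_0:=c_1b/4$.
\end{proof}

If $0<|\eta|\leq\delta$, the lemma shows that $N_{[0,n)}^{\ka_0}(\eta)\to\infty$, so $\eta\notin\Lambda$. Hence $\Lambda$ is discrete. From now on we write $N_J=N_J^{\ka_0/4}$.

\subsection{Estimates for large frequencies}

\begin{lemma}\label{product}
Let $\ka\in(0,1)$. For all intervals $J\subset J'$ and all $\xi$ in a given compact set,
\[
\big\|\bbE[e^{i\xi\cdot S_{J'}}|\cF_{J^c}]\big\|_1\leq C\big(1+N_J^\ka(\xi)\big)^{-p'},
\]
where $C$ may depend on $\ka$.
\end{lemma}

\begin{proof}
We may assume that $N=N_J^\ka(\xi)$ is large. Let $k=\lceil b\ln N\rceil$, where $b$ is so large that $(1-\ka/2)^{k/2}\leq N^{-p}$, and let $m=\lfloor N/(12k)\rfloor$. Among the $N$ disjoint intervals with $D_I(\xi)>\ka$, choose $I_1<\dots<I_k$, skipping at least $5m$ intervals before the first, between consecutive ones, and after the last. The intervals $A_r=I_r^{2m}$ then lie in $J$ and are at distance at least $m$ from each other. The set $A_r\setminus I_r$ consists of two \emph{windows} of length $2m$.

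Let $B_0,\dots,B_k$ be the components of $\bbZ\setminus\bigcup_rI_r$. In the list
\[
B_0,\ A_1,\ B_1,\ \dots,\ A_k,\ B_k
\]
consecutive sets overlap exactly in a window. Define a new law $\tilde\bbP$ for $\zeta$ as follows. Sample $\zeta_{B_0}$ from its original law. Then sample each subsequent piece from its original conditional law given only the window which it shares with the preceding piece. Each of the $2k$ steps changes the law by at most $\hat\beta(2m)$, so
\begin{equation}\label{glue}
\|\bbP-\tilde\bbP\|\leq Ckm^{-p}.
\end{equation}
Let $\cG=\cF_{B_0\cup\dots\cup B_k}$. Under $\tilde\bbP$, conditionally on $\cG$, the blocks $\zeta_{I_r}$ are independent, and $\zeta_{I_r}$ has its original conditional law given $\zeta_{A_r\setminus I_r}$.

Set
\[
Z_r=\bbE[S_{I_r^m}|\cF_{A_r}],\qquad Z_0=\bbE\Big[S_{J'}-\sum_{r=1}^kS_{I_r^m}\,\Big|\,\cG\Big],\qquad
U_r=\big|\bbE[e^{i\xi\cdot Z_r}|\cF_{A_r\setminus I_r}]\big|.
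\]
The indices which contribute to $Z_0$ are at distance more than $m$ from $\bigcup_rI_r$. As in \eqref{approx}, it follows that $\bbE|S_{J'}-\sum_{r=0}^kZ_r|\leq Ckm^{-p}$.

Let $G$ be $\cF_{J^c}$-measurable with $|G|\leq1$. Then $Ge^{i\xi\cdot Z_0}$ is $\cG$-measurable. Pass to $\tilde\bbP$ by \eqref{glue}, condition on $\cG$, and return to $\bbP$. Then use that $U_r\in[0,1]$ is $\cF_{A_r}$-measurable and that $\beta(m)\leq Cm^{-p}$. This gives
\[
\big|\bbE[Ge^{i\xi\cdot S_{J'}}]\big|\leq\bbE\prod_{r=1}^kU_r+Ckm^{-p}\leq\prod_{r=1}^k\bbE U_r+Ckm^{-p}.
\]
Since $\cF_{A_r\setminus I_r}\subset\cF_{I_r^c}$, Jensen's inequality, \eqref{approx} and \eqref{cond} yield
\[
(\bbE U_r)^2\leq\big\|\bbE[e^{i\xi\cdot Z_r}|\cF_{I_r^c}]\big\|_2^2\leq1-D_{I_r}(\xi)+Cm^{-p}\leq1-\ka/2.
\]
Thus $|\bbE[Ge^{i\xi\cdot S_{J'}}]|\leq N^{-p}+Ckm^{-p}\leq CN^{-p'}$. Take the supremum over $G$.
\end{proof}

The next result is the main estimate of the paper. It converts uniform smallness of the characteristic function, at any rate, into smallness of its integral on the scale required by the LLT.

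\begin{proposition}\label{key}
Let $K\subset\bbR^d$ be compact. Let $J\subset[0,n)$ be admissible, let $G$ be $\cF_{J^c}$-measurable with $|G|\leq1$, and put $\phi(\xi)=\bbE[Ge^{i\xi\cdot S_n}]$. Then for every Borel set $K'\subset K$,
\[
\sqrt{\det V_J}\int_{K'}|\phi(\xi)|\,d\xi\leq C\sup_{K'}|\phi|^{\vartheta}.
\]
\end{proposition}

\begin{proof}
We may assume that $V_J$ is invertible. Let $0<s\leq1$. By Lemma \ref{product}, if $\xi\in K$ and $|\phi(\xi)|>s$, then $N_J(\xi)\leq Cs^{-1/p'}$. If $\xi,\xi'$ are two such points and $|\xi-\xi'|\leq\delta$, then Lemma \ref{small} and \eqref{triangle} give
\[
c\,(\xi-\xi')\cdot V_J(\xi-\xi')-C\leq N_J^{\ka_0}(\xi-\xi')\leq N_J(\xi)+N_J(\xi')\leq Cs^{-1/p'}.
\]
So within each ball of diameter $\delta$, the set $\{\xi\in K:|\phi(\xi)|>s\}$ lies in an ellipsoid of volume at most $Cs^{-d/(2p')}(\det V_J)^{-1/2}$. Cover $K$ by finitely many such balls, and integrate over $0<s<\sup_{K'}|\phi|$.
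\end{proof}

\begin{lemma}\label{off}
If $K$ is compact and disjoint from $\Lambda$, then for every $m$,
\[
\lim_{n\to\infty}\sup_{\xi\in K}\big\|\bbE[e^{i\xi\cdot S_n}|\cG_{m,n}]\big\|_1=0.
\]
\end{lemma}

\begin{proof}
Let $\xi\notin\Lambda$. For some $\ka>0$, depending on $\xi$, there are infinitely many disjoint intervals in $[0,\infty)$ with $D_I(\xi)>\ka$. Letting $J'\uparrow\bbZ$ in Lemma \ref{product} and in \eqref{cond}, we get
\[
1-D_J(\xi)\leq C\big(1+N_J^\ka(\xi)\big)^{-p'}.
\]
Hence there are infinitely many disjoint intervals $J\subset[0,\infty)$ with $D_J(\xi)>\frac12>\ka_0/4$. Therefore $N_{[m,n-m)}(\xi)$ increases to infinity with $n$. These functions of $\xi$ are lower semicontinuous, because each $D_I$ is continuous. So the divergence is uniform on $K$, and Lemma \ref{product} completes the proof.
\end{proof}

\subsection{Proof of the LLT}
We have seen that $\Lambda$ is a discrete subgroup. For $\xi\notin\Lambda$, part (i) of Theorem \ref{LLT} follows from Lemma \ref{off}. For $\xi\in\Lambda$ it follows from \eqref{cond}, which gives
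\begin{equation}\label{ends}
\big\|e^{i\xi\cdot S_n}-\bbE[e^{i\xi\cdot S_n}|\cG_{m,n}]\big\|_2^2\leq D_{[m,n-m)}(\xi)+C(1+m)^{-p}.
\end{equation}

To prove (ii), fix $m$ and let $J=[m,n-m)$. Take arbitrary points $z_n$ and $\cG_{m,n}$-measurable $G_n$ with $|G_n|\leq1$, and put $\phi_n(\xi)=\bbE[G_ne^{i\xi\cdot S_n}]$. Suppose first that $g$ is a Schwartz function whose transform $\hat g(\xi)=\int g(x)e^{-i\xi\cdot x}dx$ has compact support. Then
\begin{equation}\label{inv}
\bbE[G_ng(S_n-z_n)]=(2\pi)^{-d}\int\hat g(\xi)e^{-i\xi\cdot z_n}\phi_n(\xi)\,d\xi.
\end{equation}
The open balls of radius $\delta/2$ around the points of $\Lambda$ are disjoint, and only finitely many of them meet the support of $\hat g$. By Lemma \ref{off} and Proposition \ref{key}, the integral over their complement is $o((\det V_n)^{-1/2})$.

Consider the ball around $\xi\in\Lambda$. By the definition of $\Lambda$, $N_J(\xi)$ is bounded in $n$. Hence \eqref{triangle} and Lemma \ref{small} give $N_J(\xi+\eta)\geq c\,\eta\cdot V_n\eta-C$ for $|\eta|<\delta/2$. Substitute $\eta=V_n^{-1/2}s$. By Lemma \ref{product}, on this ball
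\begin{equation}\label{dom}
|\phi_n(\xi+V_n^{-1/2}s)|\leq C(1+|s|^2)^{-p'},
\end{equation}
and the right side is integrable over $\bbR^d$.

Now fix $s$, so that $\eta\to0$, and let $\ve>0$. By \eqref{ends} there is $m'\geq m$ such that $G_ne^{i\xi\cdot S_n}$ is within $\ve$ in $L^1$ of a $\cG_{m',n}$-measurable function bounded by $1$. Apply Lemma \ref{boundary} to this function and the interval $[m',n-m')$. We obtain
\[
\big|\phi_n(\xi+\eta)-\phi_n(\xi)\,\bbE e^{i\eta\cdot S_n}\big|\leq2\ve+C|\eta|^{1/2}+Cm'|\eta|.
\]
Together with Lemma \ref{CLT}, this shows that
\[
e^{-i\eta\cdot\bbE S_n}\phi_n(\xi+\eta)-\phi_n(\xi)e^{-|s|^2/2}\to0.
\]
By \eqref{dom} and dominated convergence, the contribution of the ball to \eqref{inv} is
\[
(\det V_n)^{-1/2}\Big(\hat g(\xi)e^{-i\xi\cdot z_n}\phi_n(\xi)\,\gauss\big(V_n^{-1/2}(z_n-\bbE S_n)\big)+o(1)\Big).
\]
The Poisson summation formula reads $\sum_{\xi\in\Lambda}\hat g(\xi)e^{i\xi\cdot x}=g_H(x)$. Summing over $\xi\in\Lambda$ therefore proves (ii) for this class of functions.

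Apply \eqref{inv} and Proposition \ref{key} with $G_n=1$ to a function of this class which dominates the indicator of $[0,1]^d$. For large $n$ this gives
\[
\sup_z\bbP(S_n\in z+[0,1]^d)\leq C(\det V_n)^{-1/2}.
\]
Hence both terms in (ii) are bounded by $C\|g\|_*$, where $\|g\|_*=\sum_{k\in\bbZ^d}\sup_{k+[0,1]^d}|g|$. Any $g\in C_c(\bbR^d)$ is a limit in this norm of its convolutions with a Schwartz approximate identity having compactly supported transform. This proves Theorem \ref{LLT}. \qed

\begin{proof}[Proof of Corollary \ref{iff}]
(i) As $g$ ranges over $C_c(\bbR^d)$, the function $g_H$ ranges over all continuous functions on the torus $\bbR^d/H$, and its mean is $\int g$. The characters of this torus are the elements of $\Lambda$. Under \eqref{equi}, Weyl's criterion gives
\begin{equation}\label{weyl}
\sup_z\Big|\bbE g_H(S_n-z)-\int g\Big|\to0,
\end{equation}
and the LLT follows from Theorem \ref{LLT} (ii). Conversely, assume the LLT and let $\xi\in\Lambda\setminus\{0\}$. Taking $z=\bbE S_n$ and $g$ with $g_H(x)=e^{i\xi\cdot x}$, we get $\bbE e^{i\xi\cdot S_n}\to0$. For $\xi\notin\Lambda$ this holds by Theorem \ref{LLT} (i).

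(ii) Here $2\pi\bbZ^d\subset\Lambda$, so $H$ is a subgroup of $\bbZ^d$ of finite index $k$. Take $g$ equal to $1$ at the origin and to $0$ at the other points of $\bbZ^d$. Then $\bbE g_H(S_n-z)=k\,\bbP(S_n\in z+H)$ for $z\in\bbZ^d$. Argue as in (i) on the finite group $\bbZ^d/H$.
\end{proof}

\subsection{Proof of the renewal theorem}
We first prove a local bound away from the mean. Fix $L>0$ and put $R=|a-\bbE S_n|$. We claim that there is $r>1$ such that
\begin{equation}\label{tail}
\bbP(|S_n-a|\leq L)\leq C\sig_n^{r-1}R^{-r}+CR^{-2}
\end{equation}
for all large $n$ and all $a$ with $R\geq4L$.

Cut $[0,n)$ into two admissible intervals $J_1<J_2$, each with $V_{J_i}\geq c\sig_n^2$. In case (i) cut at $\lfloor\ve_0n\rfloor$, and in case (ii) halve $v([0,n))$. Let $Z_i=\bbE[\bar S_{J_i}|\cF_{J_i}]$ and $A_i=\{|Z_i|\geq R/4\}$. On the event $\{|S_n-a|\leq L\}$ we have $|\bar S_n|\geq3R/4$. So on this event either $A_1\cup A_2$ occurs or $|\bar S_n-Z_1-Z_2|\geq R/4$. By \eqref{approx}, the latter has probability at most $CR^{-2}$.

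By Lemma \ref{moments}, $\bbP(A_i)\leq C(\sig_n/R)^q$. The event $A_1$ belongs to $\cF_{J_2^c}$. Use \eqref{inv} with a Schwartz function $g\geq1_{[-L,L]}$ whose transform has compact support, and apply Proposition \ref{key} with $J=J_2$ and $G=1_{A_1}$. Since $|\phi|\leq\bbP(A_1)$, this gives
\[
\bbP\big(A_1\cap\{|S_n-a|\leq L\}\big)\leq C\sig_n^{-1}\bbP(A_1)^\vartheta\leq C\sig_n^{-1}(\sig_n/R)^{q\vartheta}.
\]
The same bound holds for $A_2$. As $d=1$ and $p'>1$, we have $\vartheta>\frac12$. Thus \eqref{tail} holds with $r=q\vartheta>1$. Clearly $w_n(a)\leq C\sig_n^{r-1}R^{-r}$ as well.

Let $n_a$ be the first $n$ with $\bbE S_n\geq a$, and put $\sig=\sig_{n_a}$. As $a\to\infty$, both $n_a$ and $\sig$ tend to infinity, and any fixed number of initial terms of the two series in Theorem \ref{REN} tends to zero. The drift assumption and Lemma \ref{moments} give
\[
|a-\bbE S_n|\geq c|n-n_a|-C,\qquad|\sig_n-\sig|\leq C|n-n_a|^{1/2}.
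\]
Fix $M\geq1$. By \eqref{tail}, the terms with $|n-n_a|>M\sig$ contribute to either series at most
\[
C\sum_{s>M\sig}\big(\sig^{r-1}s^{-r}+s^{-(r+1)/2}+s^{-2}\big)+o(1)\leq CM^{1-r}+o(1).
\]
In the range $|n-n_a|\leq M\sig$ we have $\sig_n/\sig\to1$ uniformly. By Theorem \ref{LLT} (ii), corresponding terms of the two series differ there by $o(1/\sig)$, and there are at most $2M\sig+1$ of them. Letting $a\to\infty$ and then $M\to\infty$ proves the first assertion.

If $\bbE S_I/|I|\to\gamma$ uniformly, then $\bbE S_n-a=\gamma(n-n_a)+o(\sig)$ in the same range. The sum of $w_n(a)$ over this range is then, up to $o(1)$, a Riemann sum for $\int_{-M}^M\gauss(\gamma x)\,dx$. Hence $\sum_nw_n(a)\to1/\gamma$. Finally, \eqref{blackwell} follows from \eqref{weyl}, and the lattice statement follows in the same way. \qed

\section{Verification of the mixing conditions}\label{sec5}

In this section we prove Theorem \ref{EX}. For \eqref{clock} we use the martingale decompositions familiar from \cite{SV}, \cite{CR} and \cite{DH1}.

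\begin{lemma}\label{mart}
Suppose that for each unit vector $e$ we can write $e\cdot(X_j-\bbE X_j)=Y_j+\chi_j-\chi_{j+1}$, where $|Y_j|,|\chi_j|\leq C_1$, the $Y_j$ are martingale or reversed martingale differences, and
\[
|\Cov(Y_j^2,Y_l^2)|\leq C\theta^{|j-l|}(\bbE Y_j^2+\bbE Y_l^2),
\]
with constants independent of $e$. Then \eqref{clock} holds with $v_j=\bbE Y_j^2/C_1^2$.
\end{lemma}

\begin{proof}
The sum $\sum_{j\in I}Y_j$ differs from $e\cdot\bar S_I$ by at most $2C_1$, and its variance is $C_1^2v(I)$. By Burkholder's inequality its fourth moment is at most $C\,\bbE(\sum_{j\in I}Y_j^2)^2\leq C(v(I)^2+v(I))$.
\end{proof}

For maps, the hypotheses of the lemma follow from \eqref{RPF} in any norm which dominates the supremum norm and satisfies $\|\varphi\varphi'\|\leq C\|\varphi\|\|\varphi'\|$, provided that $\sup_j\|f_j\|<\infty$. Indeed, put
\[
\bar f_j=e\cdot(f_j-\mu_j(f_j)),\qquad u_j=\sum_{l<j}L_l^{j-l}\bar f_l,\qquad y_j=\bar f_j+u_j-u_{j+1}\circ T_j.
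\]
Then $\sup_j\|u_j\|<\infty$ and $L_jy_j=0$, so the $Y_j=y_j(x_j)$ are reversed martingale differences, and we can take $\chi_j=-u_j(x_j)$. Moreover,
\[
L_j(y_j^2)=L_j\big((\bar f_j+u_j)^2\big)-u_{j+1}^2
\]
has bounded norm. By \eqref{RPF}, $|\Cov(Y_j^2,Y_l^2)|\leq C\theta^{l-j}\bbE Y_l^2$ for $l>j$.

\subsection{Markov chains}
In the classes (M) and (D) we have $\hat\beta(m)=\rho(m)=0$ for $m\geq1$, which settles (M). In (D), after changing $\theta$, any bounded $\cF_{[l,\infty)}$-measurable $Z$ satisfies
\[
\big\|\bbE[Z|\cF_{[0,j]}]-\bbE Z\big\|_\infty\leq C\theta^{l-j}\|Z\|_\infty,\qquad l\geq j.
\]
So $\beta(m)$ decays exponentially. Lemma \ref{mart} applies with $\chi_j=\sum_{l\geq j}\bbE[e\cdot(X_l-\bbE X_l)|\zeta_j]$, since $Y_j$ is then a bounded martingale difference which depends only on $\zeta_j$ and $\zeta_{j+1}$.

\subsection{Distance expanding maps}
The inequalities \eqref{clock} follow from \eqref{RPF}, as explained above. To define $\zeta$, fix a finite $r/8$-net $\{c_i\}$ in $\cX$. For each $j$, the weak type maximal inequality on the line provides radii $r_{i,j}\in(r/8,r/4)$ such that
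\begin{equation}\label{thin}
\mu_j\big\{x:|\dist(x,c_i)-r_{i,j}|\leq\ve\big\}\leq C\ve\quad\text{for all }\ve>0.
\end{equation}
The balls $B(c_i,r_{i,j})$ generate a partition into cells of diameter less than $r/2$. Let $\zeta_j$ be the cell containing $x_j$.

If two orbits have the same symbols at times $j$ and $j+1$, then their positions at time $j$ are paired preimages, because distinct preimages are $r$-separated. Hence $\zeta_{[j,j+m]}$ determines $x_j$ up to distance $r\lambda^{-m}$. In particular $\rho(m)$ decays exponentially, and $\zeta_{\geq j}$ determines $x_j$.

Let $K_j(x)$ be the law of $\zeta_{<j}$ given $x_j=x$. It is defined for every $x$ by giving a backward orbit the weight $\exp\sum_{l<j}\psi_l(x_l)$. If $\dist(x,x')\leq\ve<r$, pair the backward orbits of $x$ and $x'$. Paired weights agree up to a factor $e^{\pm C\ve^\alpha}$. Paired orbits have the same symbols unless, for some $l\geq1$, the ball of radius $\ve\lambda^{-l}$ around $x_{j-l}$ meets two cells. By \eqref{thin}, this event has probability at most $C\ve$ when $x$ has law $\mu_j$. So for any random pair $(x,x')$ in which $x$ has law $\mu_j$,
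\begin{equation}\label{K}
\bbE\|K_j(x)-K_j(x')\|\leq C\ve^\alpha+\bbP(\dist(x,x')>\ve).
\end{equation}

Taking $x$ and $x'$ to be conditionally independent copies of $x_j$ given $\zeta_{[j,j+m)}$, we get $\hat\beta(m)\leq C\lambda^{-\alpha m}$. Next, by \eqref{RPF} and Kantorovich duality, for every $w\in\cX$ there is a coupling $(x,x')$ of $\mu_j$ and $\Law(x_j|x_{j+m}=w)$ with $\bbE\dist(x,x')^\alpha\leq C\theta^m$. Then \eqref{K} with $\ve^\alpha=\theta^{m/2}$ gives $\beta(m+1)\leq C\theta^{m/2}$.

\subsection{Piecewise expanding maps}
Let $\zeta_j$ be the branch of $T_j$ containing $x_j$, and let $h_j=\cL_0^j1$ be the density of $\mu_j$. For a cylinder $Z$ of $\zeta_{[0,j)}$ put $h_Z=\cL_0^j1_Z$, so that $h_j=\sum_Zh_Z$. The Lasota--Yorke inequality, in the form in which it is proved branch by branch, states that
\[
\sum_{\text{branches }B}\var\big(\cL_j(1_B\varphi)\big)\leq\frac2\lambda\var\varphi+C\|\varphi\|_{L^1}.
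\]
Iterating it gives $\sum_Z\|h_Z\|_{BV}\leq C$. Hence
\[
\beta(m+1)\leq\sum_Z\big\|\cL_j^m(h_Z-|Z|h_j)\big\|_{L^1}\leq C\theta^m.
\]

The cylinders of $\zeta_{[j,j+m)}$ are intervals of length at most $\lambda^{-m}$. Let a bar denote averaging over them with respect to Lebesgue measure. The conditional probability of $Z$ is $h_Z/h_j$ given $x_j$, and $\bar h_Z/\bar h_j$ given $\zeta_{[j,j+m)}$. Therefore
\[
\hat\beta(m)\leq\sup_j\sum_Z\int\Big|\frac{h_Z}{h_j}-\frac{\bar h_Z}{\bar h_j}\Big|h_j\,dx\leq2\sup_j\sum_Z\|h_Z-\bar h_Z\|_{L^1}\leq C\lambda^{-m}.
\]
Similarly $\rho(m)\leq C\lambda^{-m}$, since the $h_j$ are uniformly bounded. Finally, as $h_j\geq c$, the operators $L_j\varphi=\cL_j(\varphi h_j)/h_{j+1}$ satisfy \eqref{RPF} in the $BV$ norm. This gives \eqref{clock}.

\subsection{Intermittent maps}
Define $\zeta_j$, $\cL_j$, $h_j$ and $h_Z$ as in the previous subsection. We show that Assumption \ref{A1} holds with $p=1/\nu-1$, which exceeds $\max(1,d/2)$.

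Let $\mathcal R$ be the class of positive continuous functions $h$ on $(0,1]$ such that $h$ is nonincreasing and $x^{1+\nu}h(x)$ is nondecreasing. For a large constant $A$, let $\mathcal C$ consist of the probability densities $h\in\mathcal R$ with $h(x)\leq Ax^{-\nu}$. We use two facts from \cite{KL} (see Theorem 1.1 there). Each $\cL_j$ preserves $\mathcal C$, and
\begin{equation}\label{KLm}
\|\cL_j^m(h-h')\|_{L^1}\leq Cm^{-p}\qquad\text{for all }h,h'\in\mathcal C.
\end{equation}
In particular $h_j\in\mathcal C$.

Each branch of $\cL_j$ separately preserves $\mathcal R$. The right branch maps $h$ to $\frac12h(\frac{1+x}2)$. This function is in $\mathcal R$ and varies by a factor of at most $2^{1+\nu}$, so after normalization it belongs to $\mathcal C$. The left branch maps $h$ to $h(y)/T_j'(y)$, where $x=T_jy$, and this is nonincreasing. With $u=(2y)^{\nu_j}$ we have
\[
x^{1+\nu}\frac{h(y)}{T_j'(y)}=y^{1+\nu}h(y)\,\frac{(1+u)^{1+\nu}}{1+(1+\nu_j)u},
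\]
and the last factor is nondecreasing in $u$. Thus $h_Z\in\mathcal R$ for every cylinder $Z$.

Let $\pi$ be the left inverse branch of the map with parameter $\nu$. The left inverse branch of $T_j$ is concave and lies below $\pi$, and $\pi(t)\geq t/2$. So each inverse branch of $T_j$ maps an interval of length $t$ to one of length at most $\pi(t)$. Cylinders of length $m$ therefore have length at most $\pi^m(1)\leq\ve_m:=Cm^{-1/\nu}$. This gives $m\rho(m)\leq Cm^{-p}$.

Since $h_Z,h_j\in\mathcal R$, the conditional laws $K_j(x)=(h_Z(x)/h_j(x))_Z$ satisfy $\|K_j(x)-K_j(x')\|\leq C\min(1,\ve_m/x)$ when $|x-x'|\leq\ve_m$. Hence
\[
\hat\beta(m)\leq C\int_0^1\min(1,\ve_m/x)\,x^{-\nu}dx\leq C\ve_m^{1-\nu}\leq Cm^{-p}.
\]

Finally, let $\tau$ be the first time $l\geq j$ with $x_l>\frac12$. Then
\[
\bbP(\tau>j+m/2)\leq\mu_j([0,C\ve_m])\leq Cm^{-p}.
\]
Conditionally on $\zeta_{<j}$ and on $\tau=l$, the density of $x_{l+1}$ is a normalized $h_Z$ whose last symbol is the right branch, so it belongs to $\mathcal C$. If $l\leq j+m/2$, then by \eqref{KLm} the conditional law of $x_{j+m}$ is within $Cm^{-p}$ of $\mu_{j+m}$. Thus $\beta(m+1)\leq Cm^{-p}$, and the proof of Theorem \ref{EX} is complete. \qed

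\section{Additional results}\label{sec6}

\subsection{Optimality of the mixing rate}
Let $d\geq2$ and $p=d/2$. Consider the following Markov chain $(w_j)$ on $(0,1]$. At state $w$ it stays put with probability $1-w$, and otherwise it jumps to a point with density $(p+1)x^p$. We start it from its stationary density $px^{p-1}$. It satisfies $\beta(m)\leq Cm^{-p}$ (see \cite{DMR}).

Let $U_j$ be independent of each other and of the chain, and uniform on $[-1,1]^d$. Put $\zeta_j=(w_j,U_j)$ and $X_j=U_j1_{\{w_{j+1}\neq w_j\}}$. Then $V_n=cn\,\mathrm{Id}$, and \eqref{equi} holds because the number of jumps tends to infinity. However,
\[
\bbP(S_n=0)\geq\int_0^1(1-x)^npx^{p-1}dx\geq cn^{-d/2}.
\]
So the LLT fails at $z=0$ for any $g\geq0$ with $g(0)=1$ and sufficiently small integral. Thus for $d\geq2$ the condition $p>d/2$ cannot be weakened to $p=d/2$, even for stationary Markov chains.

\subsection{The condition on the variance}
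Assumption \ref{A2} cannot be replaced by $V_n\to\infty$, even for exponentially mixing Markov chains. Let $L_k=k!$ and $M_k=2^{L_k}$. At stage $k$ we list $M_k$ independent blocks of length $L_k$. On each block $X_j$ is constant. It equals $1$ or $-1$ with probability $1/(2M_k)$ each, and $0$ otherwise.

This is a Markov chain with $\beta(m)\leq C2^{-m}$, and $V_n\to\infty$. At the end of stage $k$ we have $V_n\sim L_k^2$, and $S_n/L_k$ converges in law to the difference of two independent Poisson variables. So the CLT fails, and therefore so does the LLT.

\end{document}
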